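\documentclass[12pt,a4paper]{amsart}
\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{parskip}

\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[subsection]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\mult}{\mathsf{m}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}

\title{Defining Relations for Solomon's Descent Algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine explicit defining relations for the descent algebras of the
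Coxeter groups of types $A_n$ and $B_n$, for all $n$. The relations have length
two or three. In each type they come from a single presentation of a Lie
algebra which does not depend on $n$, and whose homology gives all $\Ext$
groups between simple modules. We also show that type $D_n$ behaves
differently: it requires relations of unbounded length, and it is NP-hard to
decide whether two given vertices of its quiver are joined by an edge.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Solomon's descent algebra $\Sigma(W)$ of a finite Coxeter group
$W$~\cite{Solomon} is a quotient of the path algebra of a quiver whose vertices
are the shapes of $W$, that is, its conjugacy classes of parabolic subgroups.
Pfeiffer~\cite{Pfeiffer} has realized $\Sigma(W)$ as an anti-homomorphic image
of an algebra of streets. His theorem leads to an algorithm which finds the
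quiver and the relations for one group at a time. In this article we determine
the relations for all groups of types $A_n$ and $B_n$, and we show that no
description of the same kind is possible in type $D_n$.

The quiver in type $A_n$ goes back to Garsia and Reutenauer~\cite{GR}; see also
Schocker~\cite{Schocker}. Saliola~\cite{Saliola} has found the quiver in type
$B_n$, and Pfeiffer~\cite{Exceptional} has computed presentations for the
exceptional types. The closest earlier work on the relations is due to Bishop
and Pfeiffer~\cite{BP}. They translate streets of type $A_n$ into forests, and
they conjecture that the ideal of relations is generated by certain branch and
Jacobi relations, of lengths two and three. Bishop~\cite{Bishop} has
conjectured a generating set in type $B_n$. To our knowledge, no proof of a
bound on the length of the relations that is independent of $n$ has appeared in
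either type. In type $D_n$ the quiver itself is not known in general; see
Erdmann and Lim~\cite{EL} for recent computations.

Here we attach to each of the types $A$ and $B$ a Lie algebra $\g$, which acts
on forests by splitting their leaves. Its homology computes the $\Ext$ groups
between the simple modules of all descent algebras of that type
(Corollary~\ref{cor:ext}). Our Main Theorem~\ref{thm:main} gives a presentation
of $\g$, and hence of $\Sigma(W)$, by explicit relations of lengths two and
three. The bound three is attained in both types. In type $A$ we reduce the
relations to six families (Theorem~\ref{thm:A}). This proves the bound on the
length predicted in~\cite{BP}. Our lists are derived independently of those
in~\cite{BP,Bishop}, and we claim neither that they agree with them term by
term, nor that they are irredundant.

It is natural to hope that every descent algebra has a presentation with a
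simple rule for the edges and with relations of bounded length.
Theorems~\ref{thm:D-edges} and~\ref{thm:D-relations} show that in type $D_n$
the first hope fails unless $\mathrm{P} = \mathrm{NP}$, and that the second
fails outright. We do not determine the whole quiver in that type.

The article is arranged as follows. Section~\ref{sec:forests} expresses the
product of $\Sigma(W)$ as substitution of Lie polynomials, and
Section~\ref{sec:lie} introduces $\g$. In Section~\ref{sec:combs} we straighten
forests at their largest letter. This disposes of all relations of length at
least four, except for one configuration in type $B$, which is treated in
Section~\ref{sec:five}. The Main Theorem is proved in Section~\ref{sec:main}
and specialized in Section~\ref{sec:examples}. Section~\ref{sec:D} deals with
type $D_n$. All vector spaces are over $\Q$.

\section{Faces and Forests.} \label{sec:forests}

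This section sets up a model for the descent algebras of types $A_{n-1}$ and
$B_n$. It is a reformulation of ideas from \cite{GR,NCSF,BP} in type $A$, and
from \cite{BB,Chow,Bishop} in type $B$. We include a proof because the same
calculation is needed in type $D$.

We work with letters, each of which has a positive integer as its \emph{size}.
The \emph{basic} letters are $x_1, x_2, \dots$, where $|x_m| = m$. Auxiliary
letters $y, y', z, z', \dots$ are adjoined when they are needed. A monomial has
a \emph{length}, the number of its letters, and a \emph{size}, the sum of their
sizes. The \emph{content} of a monomial in basic letters is the partition formed
by the sizes of its letters, and \emph{homogeneous} always refers to content.
A partition $\lambda$ has $\ell(\lambda)$ parts, of which $\lambda_m$ are equal
to $m$, and $\lambda! = \prod_m \lambda_m!$. Partitions are added and
subtracted as vectors of multiplicities.

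Let $\LL$ be the free Lie algebra on the letters. In type $A$, put $r = 1$,
$\LL^- = \LL$ and $\LL^+ = 0$. In type $B$, put $r = 2$ and let $\LL^-$ and
$\LL^+$ be the spans of the Lie monomials of odd and of even length. Let
$\LL^-_m$ be the component of size $m$, and define, for each partition $\mu$,
\begin{align}
 F_\mu = U(\LL^+) \otimes \bigotimes_{m} \Sym^{\mu_m}(\LL^-_m).
\end{align}
This space is spanned by \emph{forests} $u\, t_1 \dotsm t_{\ell(\mu)}$, where
$u \in U(\LL^+)$ and the \emph{trees} $t_i \in \LL^-$ have the parts of $\mu$
as their sizes. A forest of length $\ell(\mu) + rl$ has \emph{degree} $l$. We
write $F_\mu(\lambda)$ for the component of content $\lambda$. The space
$F_\mu(\mu)$ is spanned by $x^\mu = \prod_m x_m^{\mu_m}$.

Let $h \in F_\mu(\rho)$ and let $p = (p_m)$ with $p_m \in \LL^-_m$. The result
$h(p)$ of substituting $p_m$ for each $x_m$ is a homogeneous polynomial function
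of degree $\rho_m$ in $p_m$. Hence there is a unique linear map
$F_\rho \to F_\mu$, $g \mapsto h[g]$, with
\begin{align}
 h[u\, p^\rho] = u\, h(p), \qquad \text{where } u \in U(\LL^+),\quad
 p^\rho = \textstyle\prod_m p_m^{\rho_m}.
\end{align}
We have $h[x^\rho] = h$, and degrees add. The map $g \mapsto h[g]$ commutes with
size preserving substitutions of elements of $\LL^-$ for letters, with the
corresponding derivations, and with left multiplication by $\LL^+$.

The set $\Lambda$ of shapes consists of the partitions of $n$ in type
$A_{n-1}$, and of the partitions of $0, 1, \dots, n$ in type $B_n$. Let
\begin{align}
 R = \bigoplus_{\mu, \lambda \in \Lambda} F_\mu(\lambda).
\end{align}
For $h \in F_\mu(\rho)$ and $g \in F_\nu(\lambda)$, put $h * g = h[g]$ if
$\rho = \nu$, and $h * g = 0$ otherwise.

\begin{Proposition} \label{pro:model}
$R \cong \Sigma(W)^{\mathrm{op}}$, and $x^\lambda$ corresponds to a primitive
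idempotent of shape~$\lambda$.
\end{Proposition}

\begin{proof}
By Bidigare's theorem (see \cite[Theorem 7]{Brown}), $\Sigma(W)^{\mathrm{op}}$
is the algebra of $W$-invariants in the monoid algebra of the faces of the
reflection arrangement. Here $FG$ is the face reached by moving a short
distance from $F$ towards $G$.

Let $N$ be the free associative algebra on $\eta_1, \eta_2, \dots$, where
$|\eta_m| = m$, with the coproduct for which $\eta = 1 + \sum \eta_m$ is
group-like. Define the $x_m$ by $\log \eta = \sum x_m$. Then $N = U(\LL)$, and
symmetrization of the trees identifies $N$ with $\bigoplus_\mu F_\mu$.
Subscripts denote components of a given size, and
$\eta_c = \eta_{c_1} \eta_{c_2} \dotsm$ for a composition $c$.

In type $A_{n-1}$, faces are ordered set partitions, and $FG$ is obtained by
ordering each block of $F$ according to $G$. Identify $\eta_c$ with the sum of
the faces with block sizes $c$. Then $\eta_c * g$ is found by taking the
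component of sizes $(c_1, c_2, \dots)$ in the iterated coproduct of $g$, and
multiplying out. For a group-like series $v = \exp(\sum p_m)$ this says that
$\eta_c * v_n = v_{c_1} v_{c_2} \dotsm$. Thus $f * v_n = f(p)$ for all
$f \in N_n$. Since $v = \sum_\rho p^\rho/\rho!$, a comparison of degrees in the
$p_m$ shows that $f \mapsto f/\mu!$, for $f \in F_\mu$, is an isomorphism.

In type $B_n$, a face consists of a zero block, possibly empty, and a sequence
of signed blocks in order of increasing absolute value. In $FG$, the zero block
of $F$ is subdivided as in $G$. Any other block of $F$ splits into three
consecutive groups: the coordinates whose signs in $F$ and $G$ differ, in the
reverse order of $G$; those which vanish on $G$; and those whose signs agree, in
the order of $G$. Write $\zeta_j \eta_c$ for the sum of the faces with block
sizes $(j; c)$, where the symbols $\zeta_j$, of size $j \geq 0$, form a basis of
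a free right $N$-module. Put $\zeta = \sum \zeta_j$, and let $\dagger$ be the
anti-automorphism of $N$ which fixes every $\eta_m$. For group-like $v$, the rule
just described reads
\begin{align} \label{eq:B-rule}
 (\zeta_j \eta_c) * (\zeta v)_n
 = (\zeta v)_j\, (v^\dagger \eta v)_{c_1} (v^\dagger \eta v)_{c_2} \dotsm.
\end{align}
The map $\dagger$ is $1$ on $\LL^-$ and $-1$ on $\LL^+$. Solving size by size,
we can write $\eta^{1/2} v = u \exp(p/2)$ uniquely, with $u \in \exp \LL^+$ and
$p = \sum p_m$ in the completion of $\LL^-$. Then
$v^\dagger \eta v = \exp p$. The components of $\xi = \zeta \eta^{-1/2}$ form
another basis of the free module. Since $\zeta v \exp(-p/2) = \xi u$,
equation~(\ref{eq:B-rule}) becomes
\begin{align}
 (\xi_j f) * (\xi u \exp(p/2))_n = (\xi u)_j\, f(p)
 \qquad (f \in N_{n-j}).
\end{align}
By linearity this holds for all $u \in U(\LL^+)$. Comparing degrees in the
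$p_m$, we find that
$f \mapsto \xi_{n - |\lambda|} f/(2^{\ell(\mu)} \mu!)$, for
$f \in F_\mu(\lambda)$, is an isomorphism.

In both types the image of $x^\lambda$ is a positive combination of faces of
shape $\lambda$, plus faces of larger dimension. This identifies its shape.
\end{proof}

\section{A Lie Algebra of Operators.} \label{sec:lie}

In this section we reduce the homological algebra of $R$ to that of a Lie
algebra. Only basic letters are used.

For $t \in \LL^-_c$ of length greater than one, let $d_t$ be the derivation
which maps $x_c$ to $t$ and all other letters to $0$. We call $c$ its
\emph{source}. For $t \in \LL^+$, let $d_t$ be left multiplication by $t$, with
source $\infty$. The operators $d_t$ span a Lie algebra $\g$, which acts on all
the spaces $F_\mu$. Its brackets are
\begin{align} \label{eq:bracket}
 [d_u, d_t] =
 \begin{cases}
 d_{d_u(t)}, & \text{if $d_u$ has a smaller source than $d_t$,} \\
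 0, & \text{if the sources are equal and finite,} \\
 d_{[u,t]}, & \text{if both sources are $\infty$.}
 \end{cases}
\end{align}
The Lie algebra $\g$ is graded by the change it makes to the content of a forest,
which is an integer vector. It is also graded by the change in degree, and we
write $\g = \bigoplus_{l \geq 1} \g_l$. A homogeneous Lie polynomial $\gamma$
with $d_\gamma \in \g_1$ is called a \emph{bud}. So buds have length two in type
$A$, and length two or three in type $B$. Let $U = U(\g)$, with augmentation
ideal $U^+$.

The following result is analogous to Woodcock's vanishing theorem~\cite{Woodcock},
which underlies the comparison between Borel Schur algebras and Borel subgroups.

\begin{Theorem} \label{thm:acyclic}
Let $\lambda$ and $\mu$ be partitions. Then $H_i(\g; F_\mu)_\lambda = 0$ unless
$i = 0$ and $\lambda = \mu$, in which case it is spanned by $x^\mu$.
\end{Theorem}

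\begin{proof}
The module $F_\mu$ is free over the ideal $\LL^+$ of $\g$. By the
Hochschild--Serre spectral sequence we may discard $\LL^+$ and the factor
$U(\LL^+)$. Let $P_m$ be the span of the derivations with source $m$. Let $c$ be
at least as large as every part of $\mu$. A chain which involves a source larger
than $c$ has negative multiplicity at its largest source, so it does not
contribute to content $\lambda$. We may therefore use the Lie algebra
$P_1 \oplus \dots \oplus P_c$, and argue by induction on~$c$.

The abelian ideal $P_c$ acts only on the factor $\Sym^{\mu_c}(\LL^-_c)$, where
$\LL^-_c \cong \Q x_c \oplus P_c$. The letter $x_c$ occurs neither in the other
factors nor in the $P_m$ with $m < c$. Put $j = \mu_c - \lambda_c$. The part of
the Chevalley--Eilenberg complex of $P_c$ in which $x_c$ has multiplicity
$\lambda_c$ is
\begin{align*}
 \bigoplus_i\ {\textstyle\bigwedge^i} P_c \otimes \Sym^{j-i}(P_c)\,
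 x_c^{\lambda_c + i}.
\end{align*}
Its differential is the Koszul differential multiplied by $\lambda_c + i$, which
is nonzero for $i \geq 1$. Thus it is exact unless $j = 0$, when it is
$\Q x_c^{\mu_c}$. The spectral sequence for the ideal $P_c$ completes the
induction.
\end{proof}

Let $S_\lambda$ be the simple left $R$-module of shape $\lambda$.

\begin{Corollary} \label{cor:ext}
For all $\lambda, \mu \in \Lambda$ and all $i \geq 0$,
\begin{align*}
 \Ext^i_R(S_\lambda, S_\mu) \cong H_i(\g)_{\lambda - \mu}^*.
\end{align*}
In particular, within each type this space depends only on $i$ and
$\lambda - \mu$.
\end{Corollary}

\begin{proof}
The actions of $\g$ and of $R$ commute. The sum over $\mu \in \Lambda$ of the
Chevalley--Eilenberg complexes of $F_\mu$ in content $\lambda$ has the terms
$\bigoplus_{\nu \in \Lambda} (\bigwedge^i \g)_{\lambda - \nu} \otimes R x^\nu$.
By Theorem~\ref{thm:acyclic} it is a projective resolution of $S_\lambda$. Its
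complex of homomorphisms into $S_\mu$ is the dual of
$(\bigwedge \g)_{\lambda - \mu}$.
\end{proof}

\begin{Proposition} \label{pro:verma}
The map $U \to F_\mu$, $D \mapsto D x^\mu$, is surjective. Its kernel is the left
ideal generated by the homogeneous elements of those contents $\omega$ for which
$\mu + \omega$ is not a partition.
\end{Proposition}

\begin{proof}
The map is onto since $H_0(\g; F_\mu) = \Q x^\mu$. Its kernel $K$ clearly
contains the elements described. It is generated by them, since
$H_0(\g; K) \cong H_1(\g; F_\mu)$ vanishes at all partitions.
\end{proof}

We need a concrete form of the second homology. Fix $\lambda$ and $\mu$, let
$F_\mu^+$ be the part of $F_\mu$ of positive degree, and consider the map
\begin{align}
 \mult \colon T = (U^+ \otimes_U F^+_\mu)_\lambda \longrightarrow
 F_\mu(\lambda), \qquad D \otimes f \mapsto Df.
\end{align}
Theorem~\ref{thm:acyclic} and the exact sequence
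$0 \to F_\mu^+ \to F_\mu \to \Q \to 0$ give
\begin{align} \label{eq:H2}
 H_2(\g)_{\lambda - \mu} \cong H_1(\g; F^+_\mu)_\lambda = \ker \mult.
\end{align}
Under this isomorphism, the class of a Lie relation, expanded associatively as
$\sum d_\gamma D_\gamma$, goes to $\sum d_\gamma \otimes D_\gamma x^\mu$.

If $h \in F_\mu(\rho)$ and $g = D x^\rho \in F_\rho(\lambda)$ both have positive
degree, we put $\langle g, h \rangle = D \otimes h \in T$. This is well defined.
Indeed, by Proposition~\ref{pro:verma}, $D x^\rho = 0$ implies that $D$ is a sum
of products $D_1 D_2$ with $D_1 \in U^+$ and $D_2 h = 0$. Note that
\begin{align} \label{eq:move}
 \langle D g, h \rangle = D \otimes h[g] \qquad (D \in U^+).
\end{align}

\section{Combs.} \label{sec:combs}

In this section we construct a right inverse of $\mult$, and we determine how far
it is from being a left inverse.

For a word $w = a_1 \dotsm a_j$, the \emph{comb} $y \cdot w$ is the bracket
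$[\dotsm[[y, a_1], a_2], \dots, a_j]$. This extends linearly to associative
polynomials $w$, and $y \cdot u = [y, u]$ if $u$ is a Lie polynomial. The combs
$y \cdot w$, where $w$ does not involve $y$, form a basis of the part of $\LL$
which is linear in $y$; see~\cite{Reutenauer}.

Suppose that $y$ occurs exactly once in a forest. We call $y$ \emph{free} if it
is a tree by itself, and \emph{bound} otherwise. The part of $U(\LL^+)$ which is
linear in $y$ is spanned freely by the products of a comb of even length and an
element not involving $y$, by the Poincar\'e--Birkhoff--Witt theorem. Hence each
linear combination $f$ of forests in which $y$ is bound has a unique
\emph{expansion at $y$},
\begin{align} \label{eq:expand}
 f = \sum_w \delta_w f_w.
\end{align}
Here $w$ runs over the words of length $r$, the element $f_w$ is linear in a new
letter of size $|y| + |w|$, and $\delta_w$ replaces this letter by $y \cdot w$.
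In type $B$ there are also terms in which $w$ is a single letter and $\delta_w$
is left multiplication by $y \cdot w$. If no other letter of $f_w$ has the size
of the new letter, then we rename the latter as a basic letter and regard
$\delta_w$ as a derivation. In that case $\delta_w f_w = f_w[\delta_w x^\rho]$,
where $\rho$ is the content of $f_w$, provided that $f_w$ involves only basic
letters.

Every content occurring in the homology of $\g$ can be written as
$\lambda - \mu$ for partitions $\lambda$ and $\mu$ \emph{without a common part}.
We fix such a pair, of degree $l = (\ell(\lambda) - \ell(\mu))/r \geq 2$. Let $M$
be the largest part of $\lambda$, and let $k = \lambda_M$. Let $y$ be a letter of
size $M$, let $\partial$ be the derivation $x_M \mapsto y$, and let $f^\flat$ be
the result of replacing $y$ by $x_M$ in $f$. Since $M$ is not a part of $\mu$,
the letter $y$ is bound in every forest of $F_\mu$ in which it occurs once.

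If $f \in F_\mu$ is linear in $y$ and $f^\flat$ has content $\lambda$, then the
new letters in~(\ref{eq:expand}) are larger than all others. So we can define
\begin{align}
 \sigma(f) = \sum_w d_{x_M \cdot w} \otimes f_w \in T,
\end{align}
and then $\mult \sigma(f) = f^\flat$. Thus $s = \frac1k \sigma \partial$ is a
right inverse of $\mult$. In particular,
$H_1(\g)_{\lambda - \mu} \cong H_0(\g; F_\mu^+)_\lambda = 0$. Hence $\g$ is
generated by $\g_1$, and $T$ is spanned by the elements $d_\gamma \otimes f$,
where $\gamma$ is a bud. Let $T'$ be the span of those for which the source of
$d_\gamma$ \emph{is not} $M$. The image of $\sigma$ lies in $T'$.

\begin{Lemma} \label{la:natural}
Suppose that $h \in F_\mu(\rho)$ has positive degree, that $y$ is bound in
$g \in F_\rho$, and that $g^\flat$ has content $\lambda$. Then
$\sigma(h[g]) = \langle g^\flat, h \rangle$. In particular,
$\langle g^\flat, h \rangle \in T'$.
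\end{Lemma}

\begin{proof}
If $g = \sum \delta_w g_w$, then $h[g] = \sum \delta_w h[g_w]$ is the expansion
of $h[g]$. Now apply~(\ref{eq:move}) and
$g^\flat = \sum d_{x_M \cdot w} g_w$.
\end{proof}

\begin{Lemma} \label{la:peel}
Let $f \in F_\mu$ be linear in $y$. Suppose that all its other letters are basic
and of size at most $M$, except possibly for a single occurrence of one letter
$x_c$ with $c > M$. Then $f$ is a sum of terms of the following two kinds:
\begin{enumerate}
\item $h[g]$, where $g$ has degree $1$ and $y$ is bound in $g$;
\item $G(y \cdot w, x_c)$, where $w$ has length $r$ and size $c - M$, and
$G(z, z') \in F_\mu$ is bilinear and antisymmetric in two letters $z, z'$ of
size $c$.
\end{enumerate}
Each term of the second kind is a sum of terms $h[g]$, where $g$ has degree $2$
and $y$ is bound in $g$.
\end{Lemma}

\begin{proof}
Expand $f$ at $y$. A term $\delta_w f_w$ is of the first kind, unless its new
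letter $z$ has size $c$ and $f_w = G(z, x_c)$ for some bilinear $G$. If $G$ is
symmetric, then this term equals $\frac12 \delta_w G(x_c, x_c)$, with $\delta_w$
a derivation, and it is again of the first kind. The antisymmetric part of $G$
gives a term of the second kind.

Forests in which both $z$ and $z'$ are free are symmetric. So an antisymmetric
$G$ is a sum of terms in which $z$ or $z'$ is bound. Expand each term at such a
letter. The new letter is larger than $c$, and at most one letter of size $c$
remains. After renaming these as basic letters, we have $G = \sum h[g(z, z')]$
with each $g$ of degree $1$. Now substitute $y \cdot w$ and $x_c$ for $z$
and~$z'$.
\end{proof}

\begin{Proposition} \label{pro:notM}
If $l \geq 4$, then $s \mult$ is the identity on $T'$. If $l = 3$, then
$1 - s \mult$ maps $T'$ into the span of the elements
\begin{align} \label{eq:defect}
 d_\gamma \otimes G(x_c, \beta) + d_\beta \otimes G(x_c, \gamma),
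\end{align}
where $\beta, \gamma \in \LL^-$ are buds of size $c > M$, and $G$ is
antisymmetric of degree $1$.
\end{Proposition}

\begin{proof}
Let $d_\gamma \otimes f \in T$, where $f$ has content $\nu$ and the source of
$d_\gamma$ is not $M$. Suppose that $x_M$ occurs $k'$ times in $\gamma$. Then
\begin{align*}
 \partial d_\gamma f = f\bigl[[\partial, d_\gamma] x^\nu\bigr]
 + d_\gamma \partial f.
\end{align*}
By Lemma~\ref{la:natural}, $\sigma$ maps the first term to
$k' d_\gamma \otimes f$. Since $(\partial f)^\flat = (k - k') f$, it follows that
\begin{align} \label{eq:error}
 k\, (d_\gamma \otimes f - s(d_\gamma f))
 = d_\gamma \otimes (\partial f)^\flat - \sigma(d_\gamma \partial f).
\end{align}
Apply Lemma~\ref{la:peel} to $\partial f$, which has degree $l - 1$. A term
$h[g]$ with $y$ bound in $g$ and with $h$ of positive degree contributes $0$ to
the right hand side of~(\ref{eq:error}). Indeed, $d_\gamma$ commutes with
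$\flat$, and so
\begin{align*}
 \sigma(h[d_\gamma g]) = \langle d_\gamma g^\flat, h \rangle
 = d_\gamma \otimes h[g]^\flat.
\end{align*}
If $l \geq 4$, this accounts for all terms. If $l = 3$, there remain the terms
$G(y \cdot w, x_c)$, where $c$ is the source of $d_\gamma$. With
$\beta = x_M \cdot w$, such a term contributes
$d_\gamma \otimes G(\beta, x_c) - d_\beta \otimes G(x_c, \gamma)$, which is the
negative of~(\ref{eq:defect}).
\end{proof}

\begin{Proposition} \label{pro:M}
Let $l \geq 4$. Then $T = T'$, except possibly in type $B$ for $l = 4$. In that
case $T/T'$ is spanned by the classes of the elements
\begin{align} \label{eq:E}
 d_\gamma \otimes G(x_M \cdot w,\ x_M \cdot w'),
\end{align}
where $\gamma \in \LL^-$ is a bud of size $M$, the words $w$ and $w'$ have length
two and equal size, and $G$ is antisymmetric of degree $1$.
\end{Proposition}

\begin{proof}
Let $d_\gamma \otimes f \in T$ have source $M$. Then $x_M$ occurs $k + 1 \geq 2$
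times in $f$, and no letter of $f$ is larger. Let $y'$ be a second letter of size
$M$, let $\partial'$ be the derivation $x_M \mapsto y'$, and put
$f''(y, y') = \partial' \partial f$. Then $f''(x_M, x_M) = (k+1) k f$.

Expand $f''$ at $y$. If $y'$ occurs in $w$, then $\delta_w f_w$ has the form
$h[g]$, with $g$ of degree $1$. Otherwise apply Lemma~\ref{la:peel} to $f_w$ and
the letter $y'$. This writes $f''$ as a sum of terms $h[g]$, with $g$ of degree
at most $2$, and of terms $G(y' \cdot w', y \cdot w)$, with $G$ antisymmetric and
$|w| = |w'|$. Each of the latter is a sum of terms $h[g]$ with $g$ of degree $3$.
In every case both $y$ and $y'$ are bound in $g$.

Suppose that $h$ has positive degree. Then
$d_\gamma \otimes h[g(x_M, x_M)] = \langle \hat g, h \rangle$, where
\begin{align*}
 \hat g = d_\gamma\bigl(g(x_M, x_M)\bigr)
 = g(x_M, \gamma) + g(\gamma, x_M) + (d_\gamma g)(x_M, x_M).
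\end{align*}
Each of these three summands is obtained by replacing a bound letter by $x_M$. So
$\langle \hat g, h \rangle \in T'$ by Lemma~\ref{la:natural}.

As $f$ has degree $l - 1$, this proves the claim for $l \geq 5$. For $l = 4$ it
leaves only the elements~(\ref{eq:E}). In type $A$ these are zero, because $w$
and $w'$ are then single letters of equal size and $G$ is antisymmetric.
\end{proof}

\section{Five Letters.} \label{sec:five}

In this section the type is $B$, and we show that the elements~(\ref{eq:E}) lie
in $T'$. Basic letters are denoted by their sizes.

Fix five letters smaller than $M$, not necessarily distinct. A linear form
$\varphi$ on the Lie polynomials of this content is \emph{admissible} if
$\varphi(d_\beta u) = 0$ whenever $\beta \in \LL^-$ is a bud of size different
from $M$ and $u$ has length three. A triple of the five letters is \emph{active}
if $\varphi$ is nonzero on some Lie monomial in which the triple forms a
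subbracket. If the size of the triple differs from each of the two remaining
letters, then such a monomial has the form $d_\beta u$. Hence, for admissible
$\varphi$,
\begin{align} \label{eq:active}
 \text{the size of an active triple is $M$ or one of the two remaining letters.}
\end{align}
To \emph{expand a bracket at} one of its letters means to write it as a
combination of combs which begin with that letter.

\begin{Lemma} \label{la:small}
Suppose that $\varphi$ is admissible and that some active triple has size
different from $M$. Let $p$ be the largest of the five letters and let
$b = 2p - M$. Then all triples of size $M$ have the same letters $p, t, t'$. The
remaining two letters are $b$ and some $q \in \{p, t, t'\}$. Moreover,
$\varphi(\gamma \cdot bq) \neq 0$ for some bud $\gamma$ on $p, t, t'$.
\end{Lemma}

\begin{proof}
Let $Z$ be an active triple of size different from $M$. For the moment, let $p$
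denote its size, so that the remaining letters are $p$ and some $q$. Choose a bud
$\beta$ on $Z$ such that $\varphi$ is nonzero on some bracket of $\beta$, $p$ and
$q$. If $q = p$, then $\varphi([[\beta, p], q]) \neq 0$. If $q \neq p$, then
admissibility for $u = [[p, q], p]$ gives
$\varphi([[\beta, q], p]) = -\varphi([[p, q], \beta])$. Together with the Jacobi
identity $[[\beta, p], q] = [[\beta, q], p] - [[p, q], \beta]$, this shows that
$\varphi$ is nonzero on all three brackets.

Suppose that $q \neq p$. Writing $[[p, q], \beta]$ as $[p, q] \cdot \beta$, we
find an active triple $\{p, q, t_0\}$ with $t_0 \in Z$. By~(\ref{eq:active}),
$M = p + q + t_0$. Expanding $[\beta, q]$ at $q$, we find an active triple made
of $q$ and two letters of $Z$. Its size is less than $M$, so it is at most $p$
by~(\ref{eq:active}). Hence $q < p$. We have shown that the size of \emph{any}
active triple is either $M$ or the largest letter, and that $p$ is the largest
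letter. Applied to the triple just found, this gives $q \in Z$.

In either case, expanding $[\beta, p]$ at $p$ yields an ordering $t, t', t''$ of
$Z$ with $\varphi(p \cdot t t' t'' q) \neq 0$. Then $M = p + t + t'$, and
$t'' = b$. It remains to show that $q \in \{p, t, t'\}$ and that the triples of
size $M$ are as stated. If $q = p$, both claims follow from $p < M < 2p$.

Let $q \neq p$. Triples without $p$ have size less than $p + q < M$. Suppose that
$q \notin \{t, t'\}$. Then $q = t''$, and $q + t_0 = t + t'$ forces $t_0 = q$. So
$\{p, q, q\}$ is active. Interchanging $t$ and $t'$ if necessary, we have
$\varphi([[\beta', t], t']) \neq 0$ for a bud $\beta'$ on this triple. Expanding
$[\beta', t]$ at $t$ shows that $\{t, q, q\}$ or $\{t, p, q\}$ is active. But
neither has size $p$ or $M$. Hence $q \in \{t, t'\}$. Any two of the letters
$t, t', t'', q$ with sum $t + t'$ are then equal to $t$ and $t'$.
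\end{proof}

\begin{Lemma} \label{la:large}
Suppose that all active triples have size $M$, and that
$\varphi(\gamma \cdot ij) \neq 0$ for a bud $\gamma$. Then $\{i, j\}$ is a
submultiset of the letters of $\gamma$.
\end{Lemma}

\begin{proof}
Expanding $[\gamma, i]$ at $i$ gives an active triple made of $i$ and two letters
of $\gamma$. So $i$ is a letter of $\gamma$. Let $a, a'$ be the other two, and
suppose that $j \notin \{a, a'\}$. Some active triple contains $j$, and it must be
$\{j, i, i\}$ or $\{j, a, a'\}$.

If $j \neq i$, then it is $\{j, i, i\}$, and $a + a' = i + j$. By the first step,
applied to this triple, one of $a, a'$ equals $i$ or $j$. Hence
$j \in \{a, a'\}$, a contradiction.

If $j = i$, then $\{a, i, i\}$ and $\{a', i, i\}$ are not active. Let $\psi_m$ be
the value of $\varphi$ on $a \cdot w$, where $w$ has $a'$ in position $m$ and $i$
in its other three positions. Then $\psi_3 = \psi_4 = 0$. The vanishing of
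$\varphi$ on $a \cdot [[a', i], i]\, i$ and on $a \cdot i\, [[a', i], i]$ gives
$\psi_m - 2\psi_{m+1} + \psi_{m+2} = 0$ for $m = 1, 2$. So $\varphi = 0$, again a
contradiction.
\end{proof}

\begin{Proposition} \label{pro:five}
The elements~(\ref{eq:E}) lie in $T'$.
\end{Proposition}

\begin{proof}
Fix $G$, with arguments of size $c > M$, and fix a linear form $\theta$ on $T$
which vanishes on $T'$. Let $E(\gamma; w, w')$ be the value of $\theta$
on~(\ref{eq:E}). It is antisymmetric in $w$ and $w'$. For $u \in \LL^-_c$ of
length five and of the appropriate content, put
\begin{align*}
 \varphi_{w'}(u) = \theta\bigl(d_u \otimes G(x_c,\ x_M \cdot w')\bigr).
\end{align*}
If $u = d_\beta u'$ with $|\beta| \neq M$, then $d_u = [d_\beta, d_{u'}]$ and
neither factor has source $M$. So $\varphi_{w'}(u) = 0$. If $u$ involves $x_M$,
then expansion at $x_M$ writes $u$ as a sum of such elements, and
$\varphi_{w'} = 0$. Otherwise $\varphi_{w'}$ is admissible. In both cases the
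identity
$[d_\gamma, d_{x_M \cdot w}] = d_{\gamma \cdot w} + d_{x_M \cdot d_\gamma(w)}$
gives
\begin{align*}
 E(\gamma; w, w') = \varphi_{w'}(\gamma \cdot w).
\end{align*}

Suppose that $E(\gamma; w, w') \neq 0$. Let $p$ be the largest letter of
$\gamma$, and let $b = 2p - M$. By the two lemmas and antisymmetry, each of $w$
and $w'$ consists either of two of the letters of $\gamma$, or of $b > 0$ and a
letter $q$ of $\gamma$. We claim that $w$ and $w'$ have the same letters. Since
$|w| = |w'|$, this is clear if they are of the same kind, or if they share a
letter. Otherwise one consists of $b$ and $q$, and the other is obtained by
omitting $q$ from $\gamma$. Then $b + q = M - q$, that is, $M = p + q$. This is
impossible, since $M < 2p$ and $\gamma$ has three letters.

Thus $w = ji$ and $w' = ij$, where $i \neq j$. Interchanging $w$ and $w'$ if
necessary, we may assume that $i = b$ if $b \in \{i, j\}$. The form
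$\varphi = \varphi_{ij}$ is nonzero on $\gamma \cdot ji$. By antisymmetry it
vanishes on $\gamma' \cdot ij$ for all buds $\gamma'$ with the letters of
$\gamma$. So all its active triples have size $M$, by Lemma~\ref{la:small}, and
the letters of $\gamma$ are $a, i, j$ for some $a$, by Lemma~\ref{la:large}.

Suppose that $a \neq j$, and write $\psi(v) = \varphi(a \cdot v)$. We have
$\psi(ijij) = \psi(jiij) = 0$. The triples $\{a, i, i\}$ and $\{a, j, j\}$ are
not active, so $\psi(iijj) = \psi(jjii) = 0$. As $\{i, j, j\}$ is not active,
\begin{align*}
 \psi(iijj) - 2\psi(ijij) + \psi(ijji) = 0
 = \psi(ijji) - 2\psi(jiji) + \psi(jjii).
\end{align*}
Hence $\varphi = 0$, a contradiction.

If $a = j$, then $\gamma$ is a multiple of $j \cdot ij$, and
$j \cdot ijij = j \cdot iijj$ by the Jacobi identity. By~(\ref{eq:active}), the
triple $\{j, i, i\}$ is not active for any admissible form. So
$E(\gamma; ij, ji) = \varphi_{ji}(\gamma \cdot ij) = 0$, a final contradiction.
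\end{proof}

\section{The Presentation.} \label{sec:main}

We can now assemble the results of the last three sections.

\begin{Theorem} \label{thm:H2}
In types $A$ and $B$, the Lie algebra $\g$ is generated by $\g_1$, and $H_2(\g)$
is concentrated in degrees $2$ and $3$.
\end{Theorem}

\begin{proof}
The first claim was shown in Section~\ref{sec:combs}. In degree $l \geq 4$ we
have $T = T'$ by Propositions~\ref{pro:M} and~\ref{pro:five}, and $\mult$ is
injective on $T'$ by Proposition~\ref{pro:notM}. Now use~(\ref{eq:H2}).
\end{proof}

Choose a basis of $\g_1$ consisting of elements $d_\gamma$, where $\gamma$ is a
bud. Let $\Qb$ be the quiver on $\Lambda$ with one edge $\nu + \omega \to \nu$
for each basis element, of content $\omega$ say, and each $\nu$ such that
$\nu, \nu + \omega \in \Lambda$. This edge stands for $d_\gamma x^\nu \in R$. By
Corollary~\ref{cor:ext}, $\Qb$ is the quiver of $\Sigma(W)$, in agreement
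with~\cite{GR,Saliola}.

A word in the basis elements, of content $\omega$, can be \emph{placed at} a
vertex $\mu$ if $\mu + \omega \in \Lambda$. Applying its factors to $\mu$ from
right to left gives a path from $\mu + \omega$ to $\mu$. We replace this path by
$0$ if a negative multiplicity occurs on the way. By linearity, any homogeneous
element of the free Lie algebra on $\g_1$ can be placed at $\mu$.

Each $d_t \in \g_l$ has an explicit lift to this free Lie algebra. Suppose that
$t$ is homogeneous and that its largest letter $x_M$ occurs $k$ times. Write
$\partial t = \sum_w c_w\, y \cdot w$. Cut each word $w$ into pieces
$w_1, \dots, w_l$ of length $r$, except that $w_l$ is a single letter if
$t \in \LL^+$. Put $m_i = M + |w_1 \dotsm w_{i-1}|$ and
$\gamma_i = x_{m_i} \cdot w_i$, and define
\begin{align} \label{eq:lift}
 \widetilde{d_t} = \frac1k \sum_w c_w\,
 [d_{\gamma_1}, [d_{\gamma_2}, \dots, [d_{\gamma_{l-1}}, d_{\gamma_l}] \dots]].
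\end{align}
For $i > 1$ the letter $x_{m_i}$ is larger than all letters of $t$.
So~(\ref{eq:bracket}) shows that $\widetilde{d_t}$ maps to $d_t$.

\begin{Theorem} \label{thm:main}
In types $A$ and $B$, the Lie algebra $\g$ is defined by the generating space
$\g_1$ and the relations
\begin{align} \label{eq:relations}
 [d_\gamma, \widetilde{d_t}\,] = \widetilde{[d_\gamma, d_t]}
 \qquad (d_\gamma \in \g_1,\ d_t \in \g_1 \cup \g_2),
\end{align}
whose right hand sides are given by~(\ref{eq:bracket}) and~(\ref{eq:lift}).

For every $n$, the descent algebra of type $A_{n-1}$ or $B_n$ is the path algebra
of $\Qb$ modulo these relations, placed at all vertices. The same holds for any
other homogeneous set of defining relations of $\g$. In particular, the ideal of
relations is generated by combinations of paths of length two and combinations
of paths of length three.
\end{Theorem}

\begin{proof}
In the Lie algebra defined by~(\ref{eq:relations}), the lifts span the components
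of degrees $2$ and $3$. So its map onto $\g$ is bijective in degrees at most $3$.
By Hopf's formula, a nonzero element of least degree in the kernel would give a
nonzero class in $H_2(\g)$. This is excluded by Theorem~\ref{thm:H2}.

Now take any homogeneous set of defining relations of $\g$. The span of the paths
which end in $\mu$, modulo the placed relations, is the quotient of $U$ by the
words which pass through a negative multiplicity, restricted to the contents
$\lambda - \mu$ with $\lambda \in \Lambda$. By Proposition~\ref{pro:verma} this
is $\bigoplus_{\lambda \in \Lambda} F_\mu(\lambda)$. Concatenation of paths is
the opposite of the product $*$, and Proposition~\ref{pro:model} completes the
proof.
\end{proof}

By Corollary~\ref{cor:ext}, a minimal set of relations has exactly
$\dim H_2(\g)_{\lambda - \mu}$ members from $\lambda$ to $\mu$.

\section{Types $A_n$ and $B_n$.} \label{sec:examples}

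\subsection{Type $A_n$.}
Write $d_{a,b}$ for $d_{[x_a, x_b]}$, so that $d_{b,a} = -d_{a,b}$ and
$d_{a,a} = 0$. We use the abbreviations
\begin{align*}
 J(a, b, c) &= [d_{a,b}, d_{a+b,c}], \\
 K(a, b) &= J(a+b, a, b) - J(a+b, b, a), \\
 C(m; a, b, c) &= [d_{m,a}, J(m+a, b, c)].
\end{align*}
They represent the elements $d_t$ for $t = x_a \cdot x_b x_c$ (if $c \neq a+b$),
for $t = [x_{a+b}, [x_a, x_b]]$, and for $t = x_m \cdot x_a x_b x_c$ (if
$a, b, c \leq m$), respectively.

\begin{Theorem} \label{thm:A}
In type $A$, the following are defining relations for $\g$, and hence for all the
descent algebras of this type.
\begin{enumerate}
\item $[d_{a,b}, d_{c,e}] = 0$, if $a + b \notin \{c, e\}$ and
$c + e \notin \{a, b\}$.
\item $J(a,b,c) + J(b,c,a) + J(c,a,b) = 0$, if $a < b < c$ and $c \neq a + b$.
\item $[d_{a,b}, J(a', b', e)] = 0$.
\item $[d_{m,e'}, J(a, b, e)] = 0$.
\item $[d_{a,b}, K(a', b')] + [d_{a',b'}, K(a, b)] = 0$.
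\item $[d_{a,b}, J(m, e, m)] = 2C(m; e,a,b) - 2C(m; e,b,a) - C(m; a,b,e)
+ C(m; b,a,e)$.
\end{enumerate}
In \textup{(iii)--(vi)} we assume that $a < b$, $a' < b'$, $m = a + b = a' + b'$
and $e, e' < m$.
\end{Theorem}

\begin{proof}
The relations hold by~(\ref{eq:bracket}). For (vi), put $\gamma = [x_a, x_b]$ and
note that
$d_\gamma [[x_m, x_e], x_m] = x_m \cdot (2 x_e \gamma - \gamma x_e)$.

In degree two, $\bigwedge^2 \g_1$ has a basis consisting of the brackets in (i)
and the nonzero brackets $J(a,b,c)$ with $a < b$. The latter span $\g_2$, where
the component on the letters $a, b, c$ has dimension $|\{a,b,c\}| - 1$. A count
shows that (ii) is the only dependence among them.

In degree three we use the notation of Section~\ref{sec:combs}. Let
$Y \subseteq \ker \mult$ be the span of the images of the relations (iii)--(vi)
under~(\ref{eq:H2}). We must show that $Y = \ker \mult$.

Consider an element~(\ref{eq:defect}). The letters of $G$ other than $z$ and $z'$
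are parts of $\lambda$, so they are not trees by themselves. Hence $G$ is a
multiple of $[z, z']$ or of $z' [z, x_e] - z [z', x_e]$, where $e \leq M < c$. In
the first case, (\ref{eq:defect}) is a multiple of the image of (v). For the
second case, note that the image of (iii), for the buds $\gamma$ and $\beta$ in
this order, is
\begin{align*}
 d_\gamma \otimes x_c [\beta, x_e] - d_\beta \otimes \gamma [x_c, x_e].
\end{align*}
Adding the same element with $\beta$ and $\gamma$ interchanged gives
(\ref{eq:defect}), up to sign. So $T' \cap \ker \mult \subseteq Y$ by
Proposition~\ref{pro:notM}.

Next let $d_\gamma \otimes f$ have source $M$. Then $f$ has degree two, it
contains $x_M$ at least twice, and none of its trees is a single letter. So $f$
is a multiple of $[x_M, x_e][x_M, x_{e'}]$ or of $[[x_M, x_e], x_M]$, where
$e, e' < M$. Modulo $T'$, the image of a relation consists of those words which
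begin with a factor of source $M$. For (iv) and (vi) with $m = M$, these give
nonzero multiples of $d_\gamma \otimes f$ in the two respective cases. Hence
$T = T' + Y$, and $\ker \mult = Y$.
\end{proof}

In the terminology of~\cite{BP}, relations (i), (iii) and (iv) are of branch
type, and the others are of Jacobi type.

\begin{Example}
In type $A_5$ the only relation which can be placed is (v), with $a = a' = 1$ and
$b = b' = 2$. At the vertex $6$ it reads
$d_{1,2}\, d_{3,1}\, d_{4,2} = d_{1,2}\, d_{3,2}\, d_{5,1}$, that is,
\begin{align*}
 (2211 \to 321 \to 42 \to 6) = (2211 \to 321 \to 51 \to 6).
\end{align*}
This is the relation computed in~\cite{Pfeiffer}. It shows that length three is
needed in type~$A$.
\end{Example}

\subsection{Type $B_n$.}
Here $\g_1$ has one basis element for each pair $a < b$, given by the bud
$[x_a, x_b]$, and $|\{a,b,c\}| - 1$ basis elements for each multiset $\{a,b,c\}$.

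\begin{Example}
In content $2211$, the spaces $\g_2$ and $\bigwedge^2 \g_1$ have dimensions $1$
and $2$. This gives the one relation found in~\cite{Pfeiffer} for type $B_6$.

In content $221111$, the spaces $\g_3$, $\g_1 \otimes \g_2$ and
$\bigwedge^3 \g_1$ have dimensions $2$, $8$ and $5$. Since $H_1(\g)$ vanishes in
this content, $\dim H_2(\g) - \dim H_3(\g) = 1$. So a relation of length three,
from $221111$ to $\varnothing$, is needed in type $B_n$ for all $n \geq 8$.
\end{Example}

\section{Type $D_n$.} \label{sec:D}

In this section $W$ has type $D_n$. We study the shapes which are labelled by
partitions of $n$. A partition with an odd part labels one shape, and any other
partition labels two.

For $\varepsilon \in \{0, 1\}$, let $\LL^{[\varepsilon]}$ be spanned by the Lie
monomials in basic letters whose length $\ell$ and size $m$ make
$\ell + \varepsilon m$ odd. Thus $\LL^{[0]}$ is the space $\LL^-$ of type $B$, and
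$\LL^{[1]}$ is spanned by the monomials with an odd number of letters of even
size. For partitions $\mu$ and $\lambda$ of $n$, let
$\DD^\varepsilon(\mu, \lambda)$ be the component of content $\lambda$ in
$\bigotimes_m \Sym^{\mu_m}(\LL^{[\varepsilon]}_m)$. With the product $h[g]$, the
direct sum of all these spaces is a $\mathbb{Z}/2$-graded algebra $\DD$.

\begin{Proposition} \label{pro:D}
There is an idempotent $e$ in $A = \Sigma(W)^{\mathrm{op}}$ such that $Ae$ is a
two-sided ideal and $eAe \cong \DD$. Hence the edges and the minimal relations
between the shapes labelled by partitions of $n$ are those of $\DD$.
\end{Proposition}

\begin{proof}
We use the notation of the proof of Proposition~\ref{pro:model}. In the
$W$-invariants of the face algebra of type $B_n$, let $I$ be the ideal spanned by
the orbit sums of faces with empty zero block. It has a basis
$\tau^\varepsilon \eta_c$, where $c$ is a composition of $n$ and
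$\tau^\varepsilon \eta_c$ is the sum of the faces with block sizes $c$, each
weighted by the $\varepsilon$-th power of the product of its $n$ signs. Let
$\dagger$ now be the anti-automorphism
$\eta_m \mapsto (-1)^{\varepsilon m} \eta_m$. The rule for multiplying faces
gives
\begin{align*}
 (\tau^{\varepsilon'} \eta_c) * (\tau^\varepsilon v)_n
 = \tau^{\varepsilon' + \varepsilon}\,
 (v^\dagger v)_{c_1} (v^\dagger v)_{c_2} \dotsm
\end{align*}
for group-like $v$, where $\tau^2 = 1$. The fixed space of $\dagger$ in $\LL$ is
$\LL^{[\varepsilon]}$. Let $\mathfrak{k}^{[\varepsilon]}$ be the subalgebra on
which $\dagger$ is $-1$. Writing $v = u \exp(p/2)$ as before, with
$u \in \exp \mathfrak{k}^{[\varepsilon]}$ and $p$ in the completion of
$\LL^{[\varepsilon]}$, we get
\begin{align*}
 (\tau^{\varepsilon'} f) * (\tau^\varepsilon u \exp(p/2))_n
 = \tau^{\varepsilon' + \varepsilon} f(p).
\end{align*}
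It follows that $e' = (\eta^{1/2})_n$ is a right identity of $I$, and that
$e' * I = \bigoplus_\varepsilon \tau^\varepsilon \Sym(\LL^{[\varepsilon]})_n$ is
isomorphic to $\DD$.

The natural map $\pi$ from faces of type $B_n$ onto faces of type $D_n$ is a
$W$-equivariant homomorphism. Two faces with empty zero block have the same image
exactly when they are equal or differ only in the sign of a first block of size
one. So the kernel of $\pi$ on $I$ is $\tau x_1 N_{n-1}$. Now
$x_1 \in \mathfrak{k}^{[1]}$ and
$N \cong U(\mathfrak{k}^{[1]}) \otimes \Sym(\LL^{[1]})$, so this kernel meets
$e' * I$ trivially. Put $e = \pi(e')$. Then $Ae = \pi(I)$ is an ideal and
$eAe \cong \DD$. Since $eA(1 - e) = 0$, no path leaves the vertices of $e$ and
returns to them.
\end{proof}

We choose the edges of the quiver of $\DD$ to be even or odd. The even part of
$\DD$ is the part of the algebra $R$ of type $B_n$ on the partitions of $n$. So an
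even edge splits one part into three. In an odd forest every tree contains a
letter of even size. So an odd edge splits \emph{every} odd part.

\begin{Theorem} \label{thm:D-edges}
Let $k \geq 3$. Let $\mu$ and $\lambda$ be partitions of $n$ such that $\mu$ has
$k$ parts, all odd, and $\lambda$ has $k$ odd and $k$ even parts. Then the number
of edges from $\lambda$ to $\mu$ in type $D_n$ is the number of multisets of $k$
pairs (odd part, even part) whose entries make up $\lambda$ and whose sums make
up $\mu$.

Consequently, it is NP-hard to decide whether two given shapes of type $D_n$ are
joined by an edge, even if $n$ is given in unary.
\end{Theorem}

\begin{proof}
Since $\ell(\lambda) - \ell(\mu) = k > 2$, there are no even edges. In a forest
of $\DD^1(\mu, \lambda)$ each of the $k$ trees contains an even letter and, having
odd size, also an odd letter. So each tree is a bracket of two letters, and the
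multisets in the statement index a basis of $\DD^1(\mu, \lambda)$.

No nonzero element of this space lies in the square of the radical. To see this,
consider a product of nonzero forests through an intermediate partition $\nu$. If
the factor in $\DD(\mu, \nu)$ is odd, then $\ell(\nu) \geq 2k$, and so
$\nu = \lambda$. If the factor in $\DD(\nu, \lambda)$ is odd, then each of its
trees uses one of the $k$ even parts of $\lambda$. So $\ell(\nu) \leq k$, and
$\nu = \mu$.

The problem \textsc{Numerical Matching with Target Sums} asks whether given
positive integers $a_1, \dots, a_k$ and $b_1, \dots, b_k$ can be paired so that
the sums are given targets $c_1, \dots, c_k$. It is NP-complete in the strong
sense~\cite[Problem SP17]{GJ}. We may assume that the total of the $a_i$ and $b_i$
equals that of the $c_i$. Let $\lambda$ have the parts $2a_i + 1$ and $2b_i$, and
let $\mu$ have the parts $2c_i + 1$. Then a pairing exists if and only if there is
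an edge from $\lambda$ to $\mu$.
\end{proof}

\begin{Theorem} \label{thm:D-relations}
Let $k$ be odd and let $n = 5k + 4$. Every quiver presentation of the descent
algebra of type $D_n$ needs a relation from $\lambda = (2^{k+1}, 1^{3k+2})$ to
$\mu = (5^k, 4)$. All paths between these two vertices have length at least
$k + 1$.
\end{Theorem}

\begin{proof}
For $0 \leq j \leq k+1$, put $\lambda^j = (4^{k+1-j}, 2^j, 1^{k+2j})$, so that
$\lambda^{k+1} = \lambda$. Follow a path from $\lambda^j$ to $\mu$ backwards, as a
sequence of refinements of $\mu$. The number of parts increases by the odd number
$k + 2j$, so some edge is odd. An even edge applied to $\mu$ creates a part $1$,
and after that no odd edge is possible. Hence the first refinement is odd. It
produces at least $k + 1$ even parts, and $\lambda^j$ has exactly $k + 1$. No edge
decreases the number of even parts, and a second odd edge would increase it. So
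all further edges are even. An even edge cannot split a part $3$, as
$[[x_1, x_1], x_1] = 0$. Thus the first refinement is some $\lambda^i$, and all
further edges are given by the derivation $d$ which maps $x_4$ to
$x_2 \cdot x_1 x_1$.

Each tree of a forest in $\DD^1(\mu, \lambda^j)$ has exactly one even letter.
Therefore
\begin{align*}
 \bigoplus_j \DD^1(\mu, \lambda^j)
 = \Sym^k \langle\, x_4 \cdot x_1,\ x_2 \cdot x_1 x_1 x_1 \rangle
 \otimes \langle\, x_4,\ x_2 \cdot x_1 x_1 \rangle.
\end{align*}
On both planes, $d$ maps the first vector to the second, and the second to $0$. By
the Clebsch--Gordan formula for $\mathfrak{sl}_2$, it has two Jordan blocks on
this space. They have sizes $k + 2$ and $k$, and they are generated by elements
$f_0$ of content $\lambda^0$ and $f_1$ of content $\lambda^1$.

It follows that $f_0$ and $f_1$ represent the only edges from the $\lambda^j$ to
$\mu$. The paths from $\lambda$ to $\mu$ are $d^{k+1} f_0$ and $d^k f_1$, of
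lengths $k + 2$ and $k + 1$, and $d^k f_1 = 0$. There is no relation from
$\lambda^j$ to $\mu$ for $j \leq k$, since $d^j f_0$ and $d^{j-1} f_1$ are then
linearly independent, and there is none between two of the $\lambda^j$. Hence the
relation $d^k f_1 = 0$ is minimal, and the corresponding space $\Ext^2$ is nonzero.
This conclusion does not depend on the presentation.
\end{proof}

\end{document}
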